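\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{A short construction of pulsating fronts in KPP-bistable periodic patchy environments}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns a reaction-diffusion equation on the line in which KPP and bistable patches alternate periodically. Griette, Hamel, Zhang and Zhao proved that it has a pulsating front with positive speed when the KPP patches are short and the bistable patches are long and favorable. We give a short, direct proof. One application of Schauder's theorem and one passage to the limit produce the profile, its monotonicity and a positive speed together. No theory of bistable semiflows, counter-propagation condition or zero-number argument is used, and the bistable patches need not be long. We also prove directly the companion results on spreading and waves when the zero state is unstable.
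\end{abstract}

\section{Introduction}

Patch models describe a fragmented habitat as a succession of homogeneous pieces joined by interface conditions. Shigesada, Kawasaki and Teramoto~\cite{SKT} used them to study invasions, and Maciel and Lutscher~\cite{ML} incorporated a preference of individuals for one type of patch. Hamel, Lutscher and Zhang~\cite{HLZ} established well-posedness and comparison principles for the periodic model, and analyzed it for KPP reactions.

In a homogeneous medium, the bistable case is classical~\cite{AW,FM}. Suppose that $g\in C^1([a,b])$ vanishes exactly at $a$, $b$ and one interior point, with $g'(a)<0$ and $g'(b)<0$. Given $d_2>0$, there are a number $c$ with the sign of $\int_a^b g$ and a decreasing function $\psi\in C^2(\R)$ such that
\begin{equation}\label{FM}
d_2\psi''+c\psi'+g(\psi)=0,\qquad \psi(-\infty)=b,\quad \psi(+\infty)=a,\quad \psi'(\pm\infty)=0.
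\end{equation}

Periodic bistable media are harder, because of intermediate steady states and of possible pinning. Ducrot, Giletti and Matano~\cite{DGM} constructed fronts and terraces by counting intersections of solutions. Fang and Zhao~\cite{FZ} developed an existence theory for bistable monotone semiflows under a counter-propagation condition. Ding, Hamel and Zhao~\cite{DHZ} verified its hypotheses for small and large periods. Giletti and Rossi~\cite{GR} treated all dimensions by adapting Weinberger's recursion~\cite{W}, again under counter-propagation. Recently Ding, Liang and Xu~\cite{DLX} constructed invariant manifolds of fronts for smooth coefficients.

We consider the model of Griette, Hamel, Zhang and Zhao~\cite{GHZZ}. Let $l_1,l_2>0$ and $l=l_1+l_2$. For $n\in\Z$, the interval $(nl-l_1,nl)$ is a patch of type~1 and $(nl,nl+l_2)$ is a patch of type~2. With $S_1=l\Z$, $S_2=l_2+l\Z$ and $\sigma>0$, the continuous density $u$ solves
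\begin{equation}\label{eq}
\begin{cases}
u_t-d(x)u_{xx}=f(x,u), & x\notin S_1\cup S_2,\\
u_x(t,x^-)=\sigma u_x(t,x^+), & x\in S_1,\\
\sigma u_x(t,x^-)=u_x(t,x^+), & x\in S_2.
\end{cases}
\end{equation}
In patches of type $i$ we have $d=d_i>0$ and $f(x,\cdot)=f_i\in C^1(\R)$. The function $f_1$ is of KPP type: for some $K_1>0$,
\[
\begin{gathered}
f_1(0)=f_1(K_1)=0,\qquad 0<f_1(s)\le f_1'(0)s\ \text{ in }(0,K_1),\\
f_1'(K_1)<0,\qquad f_1<0\ \text{ outside }[0,K_1].
\end{gathered}
\]
The function $f_2$ is bistable: its only zeros are $0<\theta<K_2$, and
\[
f_2'(0)<0,\qquad f_2'(\theta)>0,\qquad f_2'(K_2)<0.
\]

The central result of~\cite{GHZZ}, and the one with by far the longest proof, is its Theorem~2.5. It states that if $\int_0^{K_2}f_2>0$, $l_1$ is small and $l_2$ is large, then a pulsating front with positive speed connects a positive periodic steady state $p^*$ to $0$. Our main purpose is to give a simpler proof of this theorem. We also reprove the two other propagation results, \cite[Theorems~2.3 and~2.4]{GHZZ}. The persistence and extinction theorems of that paper are not discussed, and none of its results is used.

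\section{Main results}

\noindent\textbf{Notations.} Periodic means $l$-periodic, and strict inequalities between functions hold at every point. Put $M=\max(K_1,K_2)+1$ and $D=\max(d_1,d_2)$. Let $L$ be a Lipschitz constant of $f_1$ and $f_2$ on $[-1,M]$. We give $X=C(\R,[0,M])$ the topology of locally uniform convergence. For $v\in X$, let $Q_tv$ be the solution of~\eqref{eq} at time $t$ with initial datum $v$. Finally, set
\[
\tau v=v(\cdot+l),\qquad X^+=\{v\in X:\ Q_tv\ge v\ \text{ for all }t\ge0\}.
\]

\begin{definition}
A pulsating front connecting $p$ to $0$ with speed $c$ is a bounded continuous solution of~\eqref{eq} on $\R\times\R$ of the form $u(t,x)=W(x-ct,x)$. Here $x\mapsto W(x+s,x)$ is continuous for each $s$, and $W(s,x)$ is periodic in $x$ and strictly decreasing in $s$, with $W(-\infty,x)=p(x)$ and $W(+\infty,x)=0$.
\end{definition}

\subsection{Pulsating traveling waves for short KPP patches}

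\begin{theorem}\label{main}
Assume that $\int_0^{K_2}f_2>0$. For every small enough $\delta>0$ there is $\eps_0>0$, independent of $l_1$ and $l_2$, such that the following holds whenever $0<l_1\le\eps_0\min(1,l_2)$.
\begin{itemize}
\item[(i)] There is exactly one periodic steady state $p^*$ with $|p^*-K_2|\le\delta$.
\item[(ii)] There is a pulsating front connecting $p^*$ to $0$ with a speed $c>0$.
\item[(iii)] If $v\in X^+$ is periodic, is not a steady state, and has $\max v\ge\delta$, then $Q_tv\to p^*$ as $t\to+\infty$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem~2.5]{GHZZ}, since it covers all $l_1<\eps_0$ and $l_2>1$. Part~(iii) shows that the state $p^*$ is the same as there. Indeed, in~\cite{GHZZ} it is defined as $\lim_{t\to+\infty}Q_tv$, where $v$ is periodic and vanishes except for one bump inside each long bistable patch. The bump solves $d_2v''+f_2(v)=0$ with zero boundary values, and its maximum lies in $(\theta,K_2)$. Comparison on the support of each bump gives $v\in X^+$. Moreover $v$ is not a steady state, since $Q_1v>0$.

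\subsection{Spreading speed and waves when zero is unstable}

Let $\lambda_1$ be the principal eigenvalue at $0$, that is, the number for which $-d(x)\phi''-f_s(x,0)\phi=\lambda_1\phi$ has a positive periodic solution obeying the interface conditions.

\begin{theorem}[Theorems 2.3 and 2.4 of \cite{GHZZ}]\label{mono}
Assume that $\lambda_1<0$. There is a smallest positive bounded steady state $q$, and it is periodic. Moreover, there is $c^*>0$ with the following properties.
\begin{itemize}
\item[(i)] A pulsating front connecting $q$ to $0$ with speed $c$ exists if and only if $c\ge c^*$.
\item[(ii)] If $u_0\in X$ has compact support, $u_0<q$ and $c>c^*$, then $\sup_{|x|\ge ct}Q_tu_0\to0$ as $t\to+\infty$.
\item[(iii)] If $u_0\in X\setminus\{0\}$, $u_0\le q$ and $0\le c<c^*$, then $\sup_{|x|\le ct}|Q_tu_0-q|\to0$ as $t\to+\infty$.
\end{itemize}
\end{theorem}

\subsection{Discussion}

The only earlier proof of \cite[Theorem~2.5]{GHZZ} known to us is the original one, which follows~\cite{DHZ}. It constructs $p^*$ and proves its strong stability. It then shows that all intermediate periodic states are unstable, excludes steady states between these and $0$ or $p^*$, and establishes counter-propagation. The theory of~\cite{FZ} yields a front, and two further arguments exclude $c<0$ and $c=0$.

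We look for the speed in a compact interval of positive numbers from the start, and we normalize the profile at a low level $\delta$. The state ahead of the front is then small, hence zero. Existence therefore requires no information on intermediate states. The main step is Proposition~\ref{fix}, where a single parameter controls the speed and the positions of two obstacles. An obstacle is at a finite position only when the speed equals its own, so it does not affect fixed points. The proof of Theorem~\ref{main} quotes only the ODE result~\eqref{FM}, the Schauder--Tychonoff theorem, and the well-posedness and comparison results stated in the Appendix.

Several ingredients are borrowed. Adjusting an unknown speed through a normalization inside a fixed point map goes back to Berestycki, Nicolaenko and Scheurer~\cite{BNS}, on bounded intervals. A vanishing time step is used in~\cite{FZ,GR}, and a pair of sub- and supersolutions appears in Yagisita's existence theorem~\cite{Y}. The corrector in Lemma~\ref{bar} is in the spirit of Evans' perturbed test functions~\cite{E}. Lemma~\ref{stable} serves only to identify the state behind the front. It combines the stability from below of that state, observed in~\cite{DGM}, with the passage to a homogeneous ODE used in~\cite{DHZ,GHZZ}. We have not met the path of obstacles of Proposition~\ref{fix} elsewhere.

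In~\cite{GHZZ}, Theorem~\ref{mono} is deduced from the theory of Liang and Zhao~\cite{LZ}. Our proof is Weinberger's recursion~\cite{W}, with a compactly supported stationary subsolution as the obstacle.

\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{s3} proves Theorem~\ref{main} and Section~\ref{s4} proves Theorem~\ref{mono}. The Appendix collects the facts used about the Cauchy problem.

\section{Pulsating traveling waves: proof of Theorem~\ref{main}}\label{s3}

We first reduce to $\sigma=1$. Stretch every patch of type~1 by the factor $\sigma$. The new equation is~\eqref{eq} with $(d_1,l_1,\sigma)$ replaced by $(\sigma^2d_1,\sigma l_1,1)$. The change of variable maps periods to periods and is linear up to a bounded periodic term. It thus preserves $\lambda_1$, fronts and spreading properties, with all speeds multiplied by the ratio of the two periods. \emph{From now on $\sigma=1$}, so that solutions are $C^1$ and piecewise $C^2$ in $x$.

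The semiflow $Q_t$ on $X$ commutes with $\tau$ and has the following properties (see the Appendix).
\begin{itemize}
\item[(Q1)] If $v\le w$ and $v\not\equiv w$, then $Q_tv<Q_tw$ for $t>0$.
\item[(Q2)] The map $(t,v)\mapsto Q_tv$ is continuous on $[0,+\infty)\times X$.
\item[(Q3)] For each $t_0>0$, the functions $Q_tv$ with $t\ge t_0$ and $v\in X$ have a common Lipschitz constant. Hence they form a relatively compact set.
\end{itemize}
If $v\in X^+$, then $Q_tv$ is nondecreasing in $t$ and converges to a steady state, denoted by $Q_\infty v$. If $v$ is not itself a steady state, then $Q_hv\not\equiv v$ for every $h>0$. In that case (Q1) shows that $Q_tv$ is strictly increasing in $t>0$.

\subsection{A fixed point argument}

The first lemma reduces the existence of a front to a fixed point problem in $X^+$.

\begin{lemma}\label{front}
Let $T>0$ and $U\in X^+\setminus\{0\}$ satisfy $\tau Q_TU=U$. Assume that $0$ is the only periodic steady state in $X$ lying below $U$. Then $U$ is not a steady state, $Q_\infty U$ is positive and periodic, and a pulsating front with speed $c=l/T$ connects $Q_\infty U$ to $0$.
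\end{lemma}

\begin{proof}
If $U$ were a steady state, it would be periodic, contrary to the assumption. For $t\in\R$ set $u(t,\cdot)=\tau^jQ_{t+jT}U$, where $j$ is any integer with $t+jT>0$. This does not depend on $j$. It defines an entire solution which is strictly increasing in $t$ and satisfies $u(t+T,x+l)=u(t,x)$. Its limits as $t\to\pm\infty$ are therefore periodic steady states. The upper one is $Q_\infty U>0$. The lower one lies below $U$, so it is $0$. The function $W(s,x)=u((x-s)/c,x)$ has all the required properties.
\end{proof}

\begin{proposition}\label{fix}
Let $c_-,c_+,\delta>0$, and let $s\mapsto A_s$ and $s\mapsto B_s$ be continuous nondecreasing maps from $[-\infty,+\infty]$ to $X$. Assume that, for all $s$ and all $t\ge0$,
\begin{gather}
\tau A_{s+l}=A_s,\qquad \tau B_{s+l}=B_s,\qquad Q_tA_s\ge A_{s+c_-t},\qquad Q_tB_s\le B_{s+c_+t},\label{H1}\\
A_{-\infty}\le B_{-\infty}<\delta<A_{+\infty}\le B_{+\infty}.\label{H2}
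\end{gather}
Then there are $c$ in the closed interval with endpoints $c_\pm$ and $U\in X^+$ such that
\[
\tau Q_{l/c}U=U,\qquad \max_{[0,l]}U=\delta.
\]
\end{proposition}

\begin{proof}
Let $r\mapsto(a,b,c)$, $r\in[0,1]$, be a continuous path in $[-\infty,+\infty]^2\times(0,+\infty)$ that runs through the three segments
\[
(-\infty,-\infty,c_+)\to(-\infty,+\infty,c_+)\to(-\infty,+\infty,c_-)\to(+\infty,+\infty,c_-).
\]
At each point of the path, $a=-\infty$ or $b=+\infty$. Hence $A_{a+s}\le B_{b+s}$ for all $s\in\R$, by~\eqref{H2}. Also, $c=c_-$ unless $a=-\infty$, and $c=c_+$ unless $b=+\infty$. Therefore~\eqref{H1} gives, for $s\in\R$, $h>0$ and $w\in X$,
\begin{equation}\label{trap}
A_{a+s}\le w\le B_{b+s}\quad\Longrightarrow\quad A_{a+s+h}\le Q_{h/c}w\le B_{b+s+h}.
\end{equation}

\noindent\textit{Step 1: a discrete front.} Fix an integer $n\ge1$ and put $h=l/n$. Let $\mathcal K$ be the set of sequences $(v_k)_{k\in\Z}$ in $X$ such that
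\[
v_k\le v_{k+1},\qquad \tau v_{k+n}=v_k.
\]
Through $(v_0,\dots,v_{n-1})$, it is a nonempty closed convex subset of the Fr\'echet space $C(\R)^n$. Given $((v_k),r)\in\mathcal K\times[0,1]$, let $(a,b,c)$ be the point of the path with parameter $r$, and set
\begin{gather*}
w_k=\min\big(B_{b+kh},\max(A_{a+kh},v_k)\big),\qquad \tilde v_{k+1}=Q_{h/c}w_k,\\
\tilde r=\min\Big(1,\max\big(0,\ r+\delta-\max_{[0,l]}v_0\big)\Big).
\end{gather*}
Both $(w_k)$ and $(\tilde v_k)$ belong to $\mathcal K$. By (Q2) and (Q3), the self-map $((v_k),r)\mapsto((\tilde v_k),\tilde r)$ of $\mathcal K\times[0,1]$ is continuous and has relatively compact range. By the Schauder--Tychonoff theorem it has a fixed point.

At this fixed point,~\eqref{trap} gives $A_{a+kh}\le v_k\le B_{b+kh}$ for all $k$. Thus $w_k=v_k$, and so $v_{k+1}=Q_{h/c}v_k$. If $r=0$, then $v_0\le B_{-\infty}<\delta$, whence $\tilde r>0$. If $r=1$, then $v_0\ge A_{+\infty}>\delta$, whence $\tilde r<1$. Therefore $0<r<1$, and $\tilde r=r$ forces $\max_{[0,l]}v_0=\delta$. With $U_n=v_0$ and $T_n=l/c$, we have obtained
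\[
\tau Q_{T_n}U_n=U_n,\qquad \max_{[0,l]}U_n=\delta,\qquad Q_{kT_n/n}U_n\ge U_n\quad(k=0,1,2,\dots).
\]

\noindent\textit{Step 2: the limit $n\to+\infty$.} The numbers $T_n$ lie between $l/c_-$ and $l/c_+$. By the first identity and (Q3), a subsequence of $(U_n,T_n)$ converges to some $(U,T)$. The two identities pass to the limit by (Q2). Given $t\ge0$, choose $k_n$ with $k_nT_n/n\to t$. The inequality then gives $Q_tU\ge U$.
\end{proof}

\subsection{Sub- and supersolutions}

In the rest of this section, $\int_0^{K_2}f_2>0$. Take $\delta\in(0,1)$ so small that, for some $\mu\in(0,1]$,
\begin{equation}\label{delta}
f_2'\le-\mu d_2\quad\text{on }[0,\delta]\cup[K_2-\delta,K_2+\delta].
\end{equation}
In particular $\delta<\theta<K_2-\delta$. Put $\eps=l_1/\min(1,l_2)$. The words ``$\eps$ is small'' refer to a threshold depending only on $\delta$, $d_1$, $d_2$, $f_1$ and $f_2$. Let $P$ be the union of the patches of type~1. Then
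\begin{equation}\label{sparse}
|P\cap[x,x+1]|\le l_1(1+1/l)\le2\eps\qquad\text{for all }x\in\R.
\end{equation}

\begin{lemma}\label{bar}
If $\eps$ is small, there are $c_\pm$, $A_s$ and $B_s$ satisfying the hypotheses of Proposition~\ref{fix}.
\end{lemma}

\begin{proof}
For small $\eta>0$, each of the functions $f_2\pm\eta$ has exactly three zeros in $[-1,M]$. These are simple, and the integral between the outer two is positive. Let $(\psi_\pm,c_\pm)$ be given by~\eqref{FM} with $g=f_2\pm\eta$. Then $c_\pm>0$, and $\psi_\pm'$ and $\psi_\pm''$ are bounded. We fix $\eta$ so small that
\begin{equation}\label{order}
-1<\psi_-(+\infty)<0<\psi_+(+\infty)<\delta<\psi_-(-\infty)<K_2<\psi_+(-\infty)<M.
\end{equation}
Write $\mathcal Nz=z_t-d(x)z_{xx}-f(x,z)$ and $y_\pm(t,x)=\psi_\pm(x-s-c_\pm t)$, where $s\in[-\infty,+\infty]$. In patches of type~2 we have $\pm\mathcal Ny_\pm=\eta$. In $P$ we have $|\mathcal Ny_\pm|\le C$, with $C$ independent of $s$, $l_1$ and $l_2$.

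To absorb the error in $P$, put
\[
\chi(x)=\frac12\int_Pe^{-|x-\xi|}\,d\xi,\qquad \Lambda=\frac{C+\eta}{d_1},\qquad z_\pm=y_\pm\pm\Lambda\chi.
\]
The function $\chi$ is periodic, $C^1$ and piecewise $C^2$, and it solves $-\chi''=\mathbf 1_P-\chi$. By~\eqref{sparse}, $0\le\chi\le2\eps\sum_{k\ge0}e^{-k}\le4\eps$. For small $\eps$, the functions $z_\pm$ thus take values in $[-1,M]$, and in every patch
\[
\pm\mathcal Nz_\pm\ \ge\ \pm\mathcal Ny_\pm+d_1\Lambda\mathbf 1_P-(D+L)\Lambda\chi\ \ge\ \eta-4(D+L)\Lambda\eps\ \ge\ 0.
\]
So $z_+$ is a supersolution and $z_-$ is a subsolution. Define
\[
A_s=\max\big(0,\psi_-(\cdot-s)-\Lambda\chi\big),\qquad B_s=\psi_+(\cdot-s)+\Lambda\chi.
\]
These are continuous nondecreasing curves in $X$. The periodicity of $\chi$ and comparison with $z_\pm$ and $0$ give~\eqref{H1}. For small $\eps$,~\eqref{order} gives~\eqref{H2}.
\end{proof}

\subsection{The limiting states}

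\begin{lemma}\label{unique}
If $\eps$ is small, each of the intervals $[0,\delta]$ and $[K_2-\delta,K_2+\delta]$ contains the range of at most one periodic steady state.
\end{lemma}

\begin{proof}
The difference $w$ of two such states solves $-w''=Vw$. Here $V\le L/d_1$ in $P$, and $V\le-\mu$ in the other patches by~\eqref{delta}. Put $I=\int_0^l(w'^2+w^2)$. Then
\[
\max w^2\le\frac1l\int_0^lw^2+2\int_0^l|ww'|\le(1+1/l)I.
\]
Multiplying the equation by $w$, integrating over a period and using~\eqref{sparse}, we get
\[
\mu I\le\int_0^l(w'^2+\mu w^2)\le(\mu+L/d_1)\,l_1\max w^2\le2\eps(\mu+L/d_1)I.
\]
Hence $I=0$ for small $\eps$.
\end{proof}

These results already give a front with positive speed from a positive periodic steady state to $0$. The last lemma locates that state.

\begin{lemma}\label{stable}
Let $\eps$ be small. If $v\in X^+$ is not a steady state, then $p=Q_\infty v$ satisfies either $p<\delta$ in $\R$ or $|p-K_2|<\delta$ in $\R$.
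\end{lemma}

\begin{proof}
\textit{Step 1: a stability inequality.} For $t>0$, put $u=Q_tv$ and $y=p-u>0$. Since $u_t\ge0$, we have $-d(x)y''\ge f(x,p)-f(x,u)$. For $\zeta\in C_c^1(\R)$, Picone's classical computation gives
\[
\int\frac{f(x,p)-f(x,u)}{d(x)(p-u)}\,\zeta^2\le-\int y''\,\frac{\zeta^2}{y}=\int\Big[\zeta'^2-\Big(\zeta'-\frac{y'}y\zeta\Big)^2\Big]\le\int\zeta'^2.
\]
Letting $t\to+\infty$, we obtain
\begin{equation}\label{semi}
\int\frac{f_s(x,p)}{d(x)}\,\zeta^2\le\int\zeta'^2.
\end{equation}

\noindent\textit{Step 2: passage to the homogeneous equation.} Suppose that the lemma fails along a sequence $\eps_m\to0$, with states $p_m$. By continuity there are points $x_m$ with $p_m(x_m)\ge\delta$ and $|p_m(x_m)-K_2|\ge\delta$. The functions $p_m$ and $p_m''$ are uniformly bounded. So a subsequence of $p_m(\cdot+x_m)$ converges in $C^1_{\rm loc}(\R)$ to a bounded function $w$ with $w(0)\notin\{0,K_2\}$.

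By~\eqref{sparse}, the measure of the translated patches of type~1 in any bounded interval tends to $0$. The weak form of the equation and~\eqref{semi} therefore pass to the limit. Hence $w\in C^3(\R)$ and
\[
d_2w''+f_2(w)=0,\qquad E(\zeta):=\int\big(d_2\zeta'^2-f_2'(w)\zeta^2\big)\ge0.
\]
By density, the inequality holds for all $\zeta\in H^1(\R)$.

\smallskip
\noindent\textit{Step 3: contradiction.} If $w$ is constant, then $w\equiv\theta$. Since $f_2'(\theta)>0$, a wide enough dilation of any nonzero test function makes $E$ negative. So $w$ is not constant.

Let $J$ be a connected component of $\{w'\neq0\}$. The function $w'$ is bounded, Lipschitz, and integrable on $J$. It therefore belongs to $L^2(J)$ and tends to $0$ at both ends of $J$. Multiplying $d_2w'''+f_2'(w)w'=0$ by $w'$ and integrating over $J$, we find that $\zeta=w'\mathbf 1_J$ belongs to $H^1(\R)$ and that $E(\zeta)=0$. Thus $\zeta$ minimizes $E$, so it solves $d_2\zeta''+f_2'(w)\zeta=0$ on all of $\R$. A nonzero solution of this ODE cannot vanish on a half-line. Hence $J=\R$.

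It follows that $w$ is strictly monotone, and its limits at $\pm\infty$ are distinct zeros of $f_2$. Let $F(s)=\int_0^sf_2$. Since $d_2w'^2/2+F(w)$ is constant, $F$ takes the same value at these two zeros. This is impossible, because $F(\theta)<F(0)<F(K_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\eps$ be small. Lemma~\ref{bar} and Proposition~\ref{fix} give $c>0$ and $U\in X^+$ with $\tau Q_{l/c}U=U$ and $\max_{[0,l]}U=\delta$. A periodic steady state in $X$ lying below $U$ has its range in $[0,\delta]$, so it is $0$ by Lemma~\ref{unique}. By Lemma~\ref{front}, $U$ is not a steady state, and a pulsating front with speed $c$ connects the periodic state $p^*:=Q_\infty U$ to $0$.

Since $\max p^*\ge\delta$, Lemma~\ref{stable} gives $|p^*-K_2|<\delta$. Together with Lemma~\ref{unique}, this proves (i) and~(ii). The same two lemmas, applied to $Q_\infty v$, prove~(iii).
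\end{proof}

\section{Spreading speed and minimal wave speed: proof of Theorem~\ref{mono}}\label{s4}

Here $\lambda_1<0$, and no condition is imposed on $\int_0^{K_2}f_2$.

\begin{proof}[Proof of Theorem~\ref{mono}]
\textit{Step 1: the state $q$.} By Proposition~\ref{known}(c), the principal Dirichlet eigenvalue on some interval $(-R,R)$ is negative. Let $\varphi$ be a positive eigenfunction, extended by $0$. We scale it so that $\varphi<M$ and $\kappa\varphi$ is a stationary subsolution in $(-R,R)$ for every $\kappa\in[0,1]$. Comparison on $[-R,R]$ gives $\kappa\varphi\in X^+$.

Let $p$ be a positive bounded steady state. If $p\ge\kappa\varphi$, then $p>\kappa\varphi$ by strict comparison on $[-R,R]$. Raising $\kappa$ from $0$ to $1$, we get $p>\varphi$, and hence $p\ge q:=Q_\infty\varphi$. Thus $q$ is the smallest positive bounded steady state. In particular $\tau^{\pm1}q\ge q$, so $q$ is periodic. Minimality also gives $Q_\infty(\kappa\varphi)=q$ for $\kappa\in(0,1]$. If $v\in X\setminus\{0\}$, then $Q_1v\ge\kappa\varphi$ for some $\kappa>0$. Therefore
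\begin{equation}\label{hair}
Q_tv\to q\ \text{ as }t\to+\infty,\quad\text{for all }v\in X\setminus\{0\}\text{ with }v\le q.
\end{equation}

\noindent\textit{Step 2: the speed $c^*$.} Put $z(t)=Q_t\varphi$ and
\[
c^*=\sup\Big\{c\ge0:\ \sup_{[0,ct]}|z(t)-q|\to0\text{ as }t\to+\infty\Big\}.
\]
Since $z$ is nondecreasing in time, we have $c^*\ge l/T$ for every $T>0$ with the following property:
\begin{equation}\label{crit}
\forall\rho>0\ \ \exists s\ge0\ \ \forall j\in\{0,1,\dots\}:\qquad \tau^jz(s+jT)\ge q-\rho\ \text{ on }[0,l].
\end{equation}
By~\eqref{hair}, there is $T_0>0$ with $\tau^{\pm1}\varphi\le z(T_0)$. Hence
\begin{equation}\label{shift}
\tau^{\pm1}z(t)\le z(t+T_0)\qquad\text{for }t\ge0.
\end{equation}
In particular $\tau^jz(s+jT_0)\ge z(s)$, so~\eqref{crit} holds for $T_0$ and $c^*>0$.

The function $\beta(\xi)=M/(1+e^\xi)$ satisfies $|\beta''|\le-\beta'$ and $f_i(\beta)\le L\min(\beta,M-\beta)\le-2L\beta'$. So $\beta(x-x_0-(D+2L)t)$ is a supersolution. It lies above $\varphi$ at $t=0$ if $x_0$ is large. Hence $c^*\le D+2L$.

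\smallskip
\noindent\textit{Step 3: existence of fronts.} Let $c>c^*$, $T=l/c$ and $G=\tau Q_T$. For $\kappa\in(0,1]$, define
\[
v_0=\kappa\varphi,\qquad v_{m+1}=\max(\kappa\varphi,Gv_m).
\]
The set $X^+$ is closed, and it is stable under maxima, $\tau^{\pm1}$ and $Q_t$. By (Q3), the $v_m$ increase to a Lipschitz function $v\in X^+$ with $v\le q$ and $v=\max(\kappa\varphi,Gv)$.

We claim that $v\not\equiv q$. Otherwise $Gv_m\to q>\kappa\varphi$, so $v_{m+1}=Gv_m$ from some index $m_0$ on. By~\eqref{shift} and induction, $v_m\le z(m(T+T_0))$ for all $m$. With $s=m_0(T+T_0)$, we get
\[
\tau^jz(s+jT)\ge G^jv_{m_0}=v_{m_0+j}\to q\qquad\text{as }j\to+\infty.
\]
Increasing $s$ to handle finitely many $j$, we obtain~\eqref{crit}. This contradicts $c>c^*$ and proves the claim.

From $v\ge G^jv$ and~\eqref{hair} we get $\tau^{-j}v\ge Q_{jT}v\to q$. From $v\ge Gv\ge\tau v$ we see that $\tau^jv$ decreases to a periodic function $w\in X$. Then $v\ge G^jw=Q_{jT}w$ for all $j$, so $w\equiv0$ by~\eqref{hair} and the claim. Consequently some translate $U_\kappa=\tau^jv$, $j\in\Z$, satisfies
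\[
U_\kappa(0)\ge q(0)/2\ge U_\kappa(l),\qquad 0\le U_\kappa-GU_\kappa\le\kappa M.
\]
Letting $\kappa\to0$ along a sequence and using (Q2) and (Q3), we obtain $U$ with
\begin{equation}\label{U}
U\in X^+,\qquad U\le q,\qquad \tau Q_{l/c}U=U,\qquad U(0)\ge q(0)/2\ge U(l).
\end{equation}
The same compactness, as $c\downarrow c^*$, gives a solution of~\eqref{U} for $c=c^*$. In all cases $U\not\equiv0$ and $U\not\equiv q$. By minimality of $q$, no nonzero steady state in $X$ lies below $U$. Lemma~\ref{front} and~\eqref{hair} now give a front connecting $q$ to $0$ for each $c\ge c^*$.

\smallskip
\noindent\textit{Step 4: conclusion.} Let $u=W(x-ct,x)$ be any front connecting $q$ to $0$, so that $0<u<q$. If $c\le0$, then $u$ is nonincreasing in $t$, contrary to~\eqref{hair}. So $c>0$ and $W$ is continuous. By Dini's theorem, the limits of $W$ are uniform in $x$. A compactly supported $u_0\in X$ with $u_0<q$ lies below $u(t_0,\cdot)$ for some $t_0$. By comparison,
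\[
\sup_{x\ge c't}Q_tu_0\to0\quad\text{as }t\to+\infty,\qquad\text{for every }c'>c.
\]
Taking $u_0=\varphi$ gives $c\ge c^*$, which completes~(i). Taking the front with speed $c^*$ gives (ii) for $x\ge0$. For $u_0$ as in~(iii),~\eqref{hair} gives $Q_su_0\ge\varphi$ for some $s$, so (iii) for $x\ge0$ follows from the definition of $c^*$. Finally, the reflection $x\mapsto l_2-x$ preserves the equation and $q$, and yields both statements for $x\le0$.
\end{proof}

\appendix
\section{Appendix}

A classical solution is continuous up to $t=0$, and for $t>0$ it is of class $C^{1;2}_{t;x}$ on the closure of each patch. Supersolutions have the same regularity and are bounded on bounded time intervals. They satisfy $u_t-d(x)u_{xx}\ge f(x,u)$ in the patches and, for $\sigma=1$, $u_x(t,x^-)\ge u_x(t,x^+)$ at the interfaces. Subsolutions satisfy the reverse inequalities. We use the following results of~\cite{HLZ}.

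\begin{proposition}\label{known}
\begin{itemize}
\item[(a)] \textup{\cite[Theorem~2.2]{HLZ}} Each bounded continuous $u_0\ge0$ gives a unique global bounded nonnegative classical solution. For $t_0>0$, its $C^{1;2}_{t;x}$ norm on $[t_0,+\infty)\times\bar I$, for any patch $I$, is bounded in terms of $t_0$, a bound for $\|u_0\|_\infty$, and the coefficients.
\item[(b)] \textup{\cite[Propositions~A.2 and~A.4]{HLZ}} Let $f_1,f_2\in C^1(\R)$ be arbitrary. A subsolution that is initially below a supersolution stays below it, strictly for $t>0$ if the initial data differ. This holds on $\R$. It also holds in a bounded open interval if the two functions are ordered at its endpoints.
\item[(c)] \textup{\cite[Lemmas~4.3--4.5]{HLZ}} The principal Dirichlet eigenvalue of $-d(x)\partial_{xx}-f_s(x,0)$ on $(-R,R)$, with the interface conditions, tends to $\lambda_1$ as $R\to+\infty$.
\end{itemize}
\end{proposition}

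Part~(c) is needed only for Theorem~\ref{mono}. Since $M$ is a supersolution, (a) and (b) show that $Q_t$ maps $X$ to itself, commutes with $\tau$, and satisfies (Q1) and (Q3).

To check (Q2), extend $f_i|_{[-1,M]}$ affinely to a $C^1$ function on $\R$ with Lipschitz constant $L$. This does not change $Q_t$ on $X$. Take a smooth $\gamma:\R\to[0,M]$ that vanishes on $[-1,1]$ and equals $M$ outside $[-2,2]$. For small $\rho>0$, the function $\omega(x)=\rho+\gamma(\rho x)$ satisfies $|\omega''|\le\omega$. Hence $Q_tv+e^{(D+L)t}\omega$ is a supersolution and $Q_tv-e^{(D+L)t}\omega$ is a subsolution. If $v_j\to v$ in $X$, then $|v_j-v|\le\omega$ for large $j$, and so
\[
|Q_tv_j-Q_tv|\le\rho\,e^{(D+L)t}\qquad\text{on }[-1/\rho,1/\rho].
\]
Since $\rho$ is arbitrarily small and $Q_tv(x)$ is continuous in $(t,x)$, (Q2) follows.

\end{document}
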